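# An elementary proof of rotational symmetry breaking in a crystal with vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heydenreich, Merkl and Rolles proved that in a two-dimensional crystal with isolated vacancies, every bond vector converges in mean square to its lattice value as $\beta\to\infty$, uniformly in the volume. Their proof uses the Friesecke–James–Müller rigidity theorem twice. We give a short, self-contained proof using a telescoping sum, Heron's formula, a Gaussian integral and Jensen's inequality. It also gives the optimal rate $1/\beta$.

## 1. The model and the theorem

We use the model of [HMR]. Let $V$ be a $C^2$ function on an open interval containing $1$, with $V''>0$ and $V'(1)=0$. For an interval $J=[1-\alpha_0,1+\alpha_0]$ in its domain, put
$$\eta=\max_J|V'|,\qquad \kappa=\tfrac12\min_J V'',\qquad K=\tfrac12\max_J V''.$$
Fix $\alpha_0=\alpha_0(V)\in(0,1)$ so small that
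$$\eta\le \kappa/24. \tag{1}$$
This is possible because $V'(1)=0<V''(1)$. Let $0<\alpha\le\alpha_0$ and $|l-1|<\alpha/2$. In particular, $\frac12<l<\frac32$.

Let $\tau=e^{i\pi/3}$, let $\mathbb L=\mathbb Z+\tau\mathbb Z$ be the triangular lattice, and let $\mathcal N=\{1,\tau,\dots,\tau^5\}$. For $N\ge5$, the torus $\mathbb T=\mathbb L/N\mathbb L$ has $n=N^2$ sites, $3n$ edges and $2n$ triangles. Each edge lies in two triangles.

A *configuration* consists of a set $D\subset\mathbb T$ of vacancies and a displacement $u:\mathbb T\setminus D\to\mathbb C$. Both are regarded as periodic on $\mathbb L$. The atom with label $x$ is at $\omega(x)=lx+u(x)$. An edge is *intact* if both its ends are occupied, and *broken* otherwise.

At a vacancy, define $u$ as the mean of its six neighbouring values. Extend $u$ affinely to each triangle, and put $\hat\omega(x)=lx+u(x)$ for $x\in\mathbb C$. For every edge $e=\{x,y\}$, intact or broken, write $r_e=|\hat\omega(x)-\hat\omega(y)|$. A configuration is *allowed* if:

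- **(Ω1)** $|r_e-1|<\alpha$ for every intact edge $e$;
- **(Ω2)** distinct vacancies are at distance greater than $2$;
- **(Ω3)** $\hat\omega:\mathbb C\to\mathbb C$ is bijective;
- **(Ω4)** $\det\nabla\hat\omega>0$ on every triangle.

The Hamiltonian and its excess over the perfect lattice are
$$H=\sum_{e\text{ intact}}V(r_e)+m|D|,\qquad A=H-3nV(l).$$

The reference measure in [HMR] is counting measure for $D$ times Lebesgue measure for $u$, modulo global translations by $lN\mathbb L$. The constraints, and all functions we integrate, are unchanged when a constant is added to $u$. We may therefore pin $u=0$ at any one occupied site. This divides every integral by the area of $\mathbb C/lN\mathbb L$, whatever the set $D$ and the chosen site.

Let $\mu$ be this pinned measure, restricted to allowed configurations. The Gibbs expectation is
$$\mathbb E[f]=\frac1{Z(\beta)}\int f\,e^{-\beta A}\,d\mu,\qquad Z(\beta)=\int e^{-\beta A}\,d\mu .$$
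It is invariant under shifts of $\mathbb T$, since the choice of pinned site is immaterial.

**Theorem.** *There are constants $m_0=m_0(V)$ and $C_*=C_*(V,\alpha)$ such that, for all $\beta\ge1$, $N\ge5$, $m\ge m_0$, $x\in\mathbb L$ and $z\in\mathcal N$,*
$$\mathbb E\big[\,|\hat\omega(x+z)-\hat\omega(x)-lz|^2\,\big]\le \frac{C_*}{\beta}. \tag{2}$$

Letting $\beta\to\infty$ gives the main theorem of [HMR], their Theorem 1.1, with the same uniformity. Section 4 shows that (1) can be replaced by the particular smallness condition on $\alpha$ used in [HMR], and that the rate in (2) is optimal.

## 2. Previous work and what is new

Merkl and Rolles [MR] proved rotational symmetry breaking in a model without defects. Heydenreich, Merkl and Rolles [HMR] proved that the left side of (2) tends to zero uniformly, without stating a rate. Their proof has four parts:

1. It compares the energy of a triangle with the distance of $l^{-1}\nabla\hat\omega$ from $SO(2)$.
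2. It applies the rigidity theorem of [FJM] on an annulus around each vacancy.
3. It applies that theorem again on the whole box.
4. It bounds the mean energy by splitting the configuration space and estimating a tail.

The later results of Gaál [G] on hard disks and Aumann [A] on general defects also rest on [FJM]. Lewicka and Müller [LM] gave a separate proof of the rigidity estimate on the whole plane. I know of no earlier proof of the theorem of [HMR] that avoids continuum rigidity estimates.

**What is new.** The proof below never compares a deformation with a rotation, so parts 1–3 are not needed. Periodicity fixes the mean of a bond vector $\xi$ at $lz$, and hence
$$\mathbb E|\xi-lz|^2=\mathbb E|\xi|^2-l^2.$$
The theorem is therefore a statement about bond *lengths*. Heron's formula controls these lengths for triangles of every shape, so a vacancy contributes only a bounded error, which $m$ absorbs. The splitting and tail estimate in part 4 become one application of Jensen's inequality, which also yields the sharp rate.

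**Credit.** Conservation of area, the small-perturbation lower bound on $Z$, and Gaussian integration along a tree all appear in [HMR]. Inequality (4) below is a weak form of the reverse Finsler–Hadwiger inequality [FH], and we prove it directly. Using area, that is, the determinant as a null Lagrangian, to obtain coercivity is a familiar idea in elasticity; see [CDKM, LM].

## 3. Proof

For an allowed configuration, define
$$G=\sum_{e=\{x,y\}}|u(x)-u(y)|^2,\qquad S=\sum_e(r_e-l)^2 .$$
Both sums run over all $3n$ edges, including the broken ones.

### Lengths control vectors

**Lemma 1.** *We have $G=\sum_e(r_e^2-l^2)$ and $S\le G\le12S$. Consequently,*
$$0\le\sum_e(r_e-l)=\frac{G-S}{2l}\le G. \tag{3}$$

*Proof.* For $e=\{x,x+z\}$,
$$r_e^2=l^2+2l\operatorname{Re}\big(\bar z\,(u(x+z)-u(x))\big)+|u(x+z)-u(x)|^2 .$$
Sum over $x\in\mathbb T$ and $z\in\{1,\tau,\tau^2\}$. The middle term telescopes to zero, which proves the identity.

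The triangle inequality gives $|r_e-l|\le|u(x+z)-u(x)|$, so $S\le G$. Now (3) follows from $r^2-l^2=(r-l)^2+2l(r-l)$ and $2l>1$.

For any triangle with sides $a_1,a_2,a_3$, put $q=\sum_i a_i^2$ and $w=4\sqrt3\cdot\text{area}$. Heron's formula, $16\cdot\text{area}^2=2\sum_{i<j}a_i^2a_j^2-\sum_i a_i^4$, can be written as
$$q^2-w^2=2\sum_{i<j}(a_i^2-a_j^2)^2 .$$
Thus $0\le w\le q$, and so $q(q-w)\le q^2-w^2$. Since $(a_i+a_j)^2\le2q$, we obtain
$$q-w\le4\sum_{i<j}(a_i-a_j)^2\le12\sum_i(a_i-l)^2 . \tag{4}$$
The last step uses $\sum_{i<j}(t_i-t_j)^2=3\sum_i t_i^2-(\sum_i t_i)^2$ with $t_i=a_i-l$.

By (Ω3) and periodicity, the images of the $2n$ triangles tile $\mathbb C/lN\mathbb L$, which has area $\frac{\sqrt3}2nl^2$. Over these triangles we therefore have $\sum w=6nl^2$ and $\sum q=2\sum_e r_e^2$. Summing (4) gives $2G\le24S$. ∎

### The energy is comparable to $G$

**Lemma 2.** *There are constants $c\in(0,1]$, $C>0$ and $m_0$, depending only on $V$, such that for $m\ge m_0$ every allowed configuration satisfies*
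$$A\ge cG+|D|,\qquad\text{and}\qquad A\le CG\ \text{ if }D=\emptyset .$$

*Proof.* Let $Q(r)=V(l)+V'(l)(r-l)+\kappa(r-l)^2$. On an intact edge, Taylor's theorem gives $V(r_e)\ge Q(r_e)$.

There are $6|D|$ broken edges. Any two neighbours of a vacancy are joined by at most three intact edges, and the vacancy is placed at the mean of its neighbours. Hence a broken edge has $r_e\le3(1+\alpha)<6$, and so
$$Q(r_e)\le M:=\max_J|V|+6\eta+36\kappa .$$
It follows that $H\ge\sum_eQ(r_e)+(m-6M)|D|$, where the sum is over all edges. By Lemma 1,
$$A\ge V'(l)\sum_e(r_e-l)+\kappa S+(m-6M)|D|\ge\Big(\frac\kappa{12}-\eta\Big)G+(m-6M)|D| .$$
By (1), we may take $c=\min\{1,\kappa/24\}$ and $m_0=6M+1$.

If $D=\emptyset$, Taylor's theorem and Lemma 1 give
$$A\le V'(l)\sum_e(r_e-l)+KS\le(\eta+K)G.$$
Take $C=\eta+K$. ∎

### The partition function

**Lemma 3.** *Let $m\ge m_0$, $B=8\pi/c$ and $b=\pi\alpha^2e^{-C}/64$. Then*
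$$Z(\beta)\le(B/\beta)^{n-1}\quad(\beta>0),\qquad Z(\beta)\ge(b/\beta)^{n-1}\quad(\beta\ge1).$$

*Proof. Upper bound.* Take a lattice path that visits every site of $\mathbb T$ once, going through the rows in alternating directions. Fix $D$, and list the occupied sites $y_1,\dots,y_{n-|D|}$ in path order. Vacancies are not adjacent, so consecutive sites in this list are at most two steps apart on the path. Therefore
$$\sum_i|u(y_{i+1})-u(y_i)|^2\le2G .$$
Pin $u(y_1)=0$ and use these increments as coordinates; the Jacobian is $1$. Dropping all constraints, we find that the integral of $e^{-tG}$ for this $D$ is at most $(2\pi/t)^{n-1-|D|}$. There are at most $2^n\le4^{n-1}$ sets $D$, so
$$\int e^{-tG-\beta|D|}\,d\mu\le(8\pi/t)^{n-1}\qquad\text{whenever }t>0\text{ and }e^{-\beta}\le2\pi/t. \tag{5}$$
The choice $t=c\beta$ is permitted because $e^{-\beta}\le1/\beta$ and $c\le 1$. With Lemma 2, it gives the upper bound.

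*Lower bound.* On each lattice triangle $\Delta$, the operator norm of $\nabla u$ satisfies
$$\|\nabla u\|\le2\max_{\{x,y\}\text{ side of }\Delta}|u(x)-u(y)|. \tag{6}$$
Indeed, every unit vector has the form $sz+s'\tau z$ with $z\in\mathcal N$ and $s,s'\in[0,1]$, and every element of $\mathcal N$ is a side of $\Delta$ up to sign.

Put $\rho=\alpha/(8\sqrt\beta)$. Consider the configurations with $D=\emptyset$, $u(0)=0$ and $|u(x)|<\rho$ at all sites. We check that they are allowed.

- (Ω1) holds because $|r_e-1|<2\rho+\alpha/2<\alpha$, and (Ω2) is vacuous.
- By (6), $u$ has Lipschitz constant at most $4\rho<\frac12<l$. So for every $y\in\mathbb C$, the contraction $x\mapsto(y-u(x))/l$ has exactly one fixed point. This is (Ω3).
- The same bound $\|\nabla u\|<l$ gives $\det(l\,\mathrm{Id}+\nabla u)>0$. This is (Ω4).

These configurations have $\mu$-measure $(\pi\rho^2)^{n-1}$. Each satisfies $G\le12n\rho^2\le(n-1)/\beta$, so $\beta A\le C(n-1)$ by Lemma 2. Hence
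$$Z(\beta)\ge(\pi\rho^2e^{-C})^{n-1}=(b/\beta)^{n-1}.\qquad ∎$$

### Proof of the Theorem

By Jensen's inequality and Lemma 3,
$$e^{\beta\,\mathbb E[A]/2}\le\mathbb E\big[e^{\beta A/2}\big]=\frac{Z(\beta/2)}{Z(\beta)}\le\Big(\frac{2B}b\Big)^{n-1}.$$
Shift invariance and Lemma 2 now give
$$n\,\mathbb E|u(x+z)-u(x)|^2\le\mathbb E[G]\le\frac{\mathbb E[A]}c\le\frac{2n}{c\beta}\log\frac{2B}b .$$
Since $u(x+z)-u(x)=\hat\omega(x+z)-\hat\omega(x)-lz$, this is (2) with $C_*=\frac2c\log\frac{2B}b$. ∎

## 4. Complements

**The other formulations in [HMR].** Restricting the expectation in (2) to the event that both ends are occupied gives their Corollary 1.2. By (6) and (2), every triangle $\Delta$ satisfies
$$\mathbb E\|\nabla\hat\omega(\Delta)-l\,\mathrm{Id}\|^2\le12C_*/\beta,$$
which gives their Theorem 1.3.

**No value of $\alpha$ is lost.** In [HMR], "$\alpha$ sufficiently small" means that $V$ is defined on $[1-\alpha,1+\alpha]$ and that the single-triangle estimate of their Corollary 2.4 holds. Our proof also works with this hypothesis in place of (1), taking $J=[1-\alpha,1+\alpha]$.

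If a linear map $F$ sends the unit equilateral triangle to a triangle with sides $a_i$, then $|a_i-l|\le l\operatorname{dist}(l^{-1}F,SO(2))$ in operator norm. Their hypothesis therefore implies that, for some $\gamma>0$,
$$\sum_i\big(V(a_i)-V(l)\big)\ge\frac{2\sqrt3\,V'(l)}l\Big(\text{area}-\frac{\sqrt3}4l^2\Big)+\gamma\sum_i(a_i-l)^2 \tag{7}$$
whenever $|a_i-1|<\alpha$ and $|l-1|<\alpha/2$. This forces $\alpha<1$. Otherwise, sides $l,l,1$ with $l$ just above $\frac12$ would make the left side negative and the right side positive.

We used (1) only for the lower bound in Lemma 2. To recover that bound, sum (7) over all $2n$ image triangles, reading $V(r_e)$ as $0$ on broken edges. The $6|D|$ triangles at vacancies have sides shorter than $6$, so they satisfy (7) up to an additive constant $M'$. The area terms sum to zero. With Lemma 1 we obtain
$$A\ge\gamma S+(m-3M')|D|\ge\frac\gamma{12}G+(m-3M')|D| .$$
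The rest of the proof is unchanged. As in [HMR], the constants depend only on $V$ and the $\alpha$ fixed for it.

**The rate is optimal.** Let $\theta=8\pi e/b$, and take $\beta\ge1$ so large that $e^{-\beta}\le2\pi/(\theta\beta)$. Jensen's inequality, the bound $A\ge|D|$, estimate (5) and Lemma 3 give
$$e^{-\theta\beta\,\mathbb E[G]}\le\mathbb E\big[e^{-\theta\beta G}\big]\le\frac{(8\pi/(\theta\beta))^{n-1}}{(b/\beta)^{n-1}}=e^{-(n-1)} .$$
Thus $\mathbb E[G]\ge(n-1)/(\theta\beta)$. The model is invariant under shifts and under $\omega\mapsto\tau^{-1}\omega(\tau\,\cdot)$, so all $3n$ edges contribute equally to $\mathbb E[G]$. The left side of (2) is therefore at least $1/(6\theta\beta)$, uniformly in $N\ge5$ and $m\ge m_0$.

**Closer vacancies.** We used (Ω2) only to ensure that no two vacancies are adjacent. The theorem and its proof hold unchanged under this weaker condition.

## References

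[A] S. Aumann, *Spontaneous breaking of rotational symmetry with arbitrary defects and a rigidity estimate*, arXiv:1408.5375.

[CDKM] S. Conti, G. Dolzmann, B. Kirchheim, S. Müller, *Sufficient conditions for the validity of the Cauchy–Born rule close to SO(n)*, J. Eur. Math. Soc. 8 (2006).

[FH] P. Finsler, H. Hadwiger, *Einige Relationen im Dreieck*, Comment. Math. Helv. 10 (1937/38), 316–326.

[FJM] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

[G] A. T. Gaál, *Long range order in a hard disk model in statistical mechanics*, arXiv:1311.5523.

[HMR] M. Heydenreich, F. Merkl, S. W. W. Rolles, *Spontaneous breaking of rotational symmetry in the presence of defects*, Electron. J. Probab. 19 (2014), no. 111, 1–17. Numbering follows arXiv:1308.3959.

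[LM] M. Lewicka, S. Müller, *On the optimal constants in Korn's and geometric rigidity estimates, in bounded and unbounded domains, under Neumann boundary conditions*, arXiv:1501.01917.

[MR] F. Merkl, S. W. W. Rolles, *Spontaneous breaking of continuous rotational symmetry in two dimensions*, Electron. J. Probab. 14 (2009), no. 57, 1705–1726.
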